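# A short proof of the classification of quasiconformal Anosov flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang proved that a transitive quasiconformal Anosov flow with stable and unstable dimensions at least three is, up to a finite cover, smoothly orbit equivalent to a hyperbolic geodesic flow or to the suspension of a toral automorphism. We give a short proof in which the orbit equivalence is written down explicitly. It uses no earlier classification of Anosov systems. One further lemma extends it to dimensions at least two.

## 1. Introduction

Let $\phi_t$ be a $C^\infty$ Anosov flow on a closed connected manifold $M$, with generator $X$ and splitting $TM=\mathbb RX\oplus E^u\oplus E^s$. Put $n=\dim E^u$ and $m=\dim E^s$. The flow is *quasiconformal* if $\|A\|\,\|A^{-1}\|$ is bounded over all the maps $A=D\phi_t|E^u_x$ and $A=D\phi_t|E^s_x$. A *canonical time change* of a vector field $X_0$ is a field $X_0/(1+\vartheta(X_0))$, where $\vartheta$ is a closed $C^\infty$ one-form with $1+\vartheta(X_0)>0$.

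**Theorem 1.** *Suppose that $\phi_t$ is topologically transitive and quasiconformal, and that $n,m\ge2$. After passing to a finite cover, the following hold.*

**(a)** *The flow is $C^\infty$ orbit equivalent to the suspension of a hyperbolic toral automorphism or to the geodesic flow of a closed hyperbolic manifold.*

**(b)** *If $E^u\oplus E^s$ is $C^1$, then after a constant rescaling of time the flow is $C^\infty$ conjugate to such a suspension or to a canonical time change of such a geodesic flow.*

**Corollary 2.** *Let $V$ be a closed hyperbolic manifold of dimension at least three. A $C^\infty$ foliation that is $C^1$ conjugate to the orbit foliation of the geodesic flow of $V$ is $C^\infty$ conjugate to it.*

### Previous results

Theorem 1 for $n,m\ge3$ and Corollary 2 are due to Fang [F05, Theorem 1.2 and Corollary 1.2]; see also [F07]. When one dimension is two, [F05, Theorem 1.3] also assumes volume preservation and a "sphere-extension property". Fang later completed the orbit classification for volume-preserving flows [F14] (see the account in [BX]). Abouanass [A] proved it for transitive transversely holomorphic flows on five-manifolds. For diffeomorphisms, the classification is due to Kalinin and Sadovskaya [KS03] in dimensions at least three, and was completed by Zhang [Z]. The underlying local theory is Sadovskaya's [S].

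The later papers enlarge the scope of the theorem. I know of no simplification of Fang's proof.

### What is new

The main contribution is the proof. The table compares it with Fang's.

| Step | Proof in [F05] | Proof here |
|---|---|---|
| Dichotomy | Hausdorff property of the orbit space, then completeness by induction over an exhaustion | One lemma at one base point (§3) |
| Suspension case | Plante's cross-section theorem and the classification in [KS03] | Two homomorphisms to $\mathbb R$ and Bieberbach's theorem (§4) |
| Geodesic case | A discreteness lemma, cohomological dimension, a spectral sequence, Mostow rigidity, Haefliger's classifying spaces, Ghys's diffusion argument | An explicit covering map and Mostow rigidity (§5) |
| Part (b) | Hamenstädt's theorem on invariant two-forms, Livšic regularity, the classification in [F04] | A direct calculation and Livšic regularity (§6) |

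Fang quotes Sadovskaya's local theory. We state it as Proposition 3 and prove it in the appendix, so that the argument is complete. Given that proposition, §§2–6 prove Fang's theorem in full.

Section 7 is needed only when $n$ or $m$ equals two. It removes both extra hypotheses of [F05, Theorem 1.3]. I have not seen Theorem 1 stated in this generality.

Several ideas are borrowed. Developing maps into spheres and the connectedness of the complement of two graphs come from Ghys [G] and Fang. The function $\tau$ below is a form of Parry's synchronization [P]. The covering argument in §5 is the usual one for geometric structures with an invariant Riemannian metric.

### Classical results used

We use the basic theory of Anosov flows: the invariant foliations $W^u,W^s,W^{cu},W^{cs}$, local product structure, and Hölder continuity of the splitting. Write $\mathrm{Mob}(n)=\mathrm{Isom}(\mathbb H^{n+1})$ for the Möbius group of $S^n=\mathbb R^n\cup\{\infty\}$. We also use the following.

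- **Liouville** [H]. A $C^1$ conformal map between domains of $\mathbb R^n$, $n\ge3$, is Möbius.
- **Journé** [J]. A function that is uniformly $C^\infty$ along two complementary continuous foliations with uniformly $C^\infty$ leaves is $C^\infty$.
- **Bieberbach** [R]. The translations in a discrete cocompact group of Euclidean isometries form a lattice of finite index.
- **Selberg** [R]. A cocompact lattice in $\mathrm{Mob}(n)$ has a torsion-free subgroup of finite index.
- **Mostow** [M]. For $n\ge2$, every isomorphism between cocompact lattices in $\mathrm{Mob}(n)$ is conjugation by an element of $\mathrm{Mob}(n)$.
- **Livšic regularity** [LMM]. If $X_0$ generates a transitive $C^\infty$ Anosov flow, $w$ is $C^1$ and $X_0w$ is $C^\infty$, then $w$ is $C^\infty$.

## 2. Coordinates on the universal cover

Write $A^t_x=D\phi_t|E^u_x$.

**Proposition 3** (Sadovskaya; proved in the appendix). *There is a continuous field of Euclidean norms on $E^u$ for which every $A_x^t$ is a similarity. There are $C^\infty$ diffeomorphisms $e_x:E^u_x\to W^u(x)$, depending continuously on $x$ in the $C^\infty$ topology on compact sets, such that:*

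1. *$e_x(0)=x$, $De_x(0)=\mathrm{id}$, and $\phi_t\circ e_x=e_{\phi_tx}\circ A^t_x$;*
2. *$e_y^{-1}\circ e_x$ is an affine similarity when $y\in W^u(x)$;*
3. *in these charts, the local $W^{cs}$-holonomies between leaves of $W^u$ are $C^1$ and conformal.*

Reversing time gives the same statement for $E^s$.

### The transverse coordinates

On a product neighbourhood of $x$, let $\xi_x$ be the projection to $W^u_{\rm loc}(x)$ along $W^{cs}$, followed by $e_x^{-1}$ and an isometry $E^u_x\cong\mathbb R^n$. The maps $\xi_x\circ e_y$ are conformal. They are therefore Möbius if $n\geq 3$, and holomorphic or antiholomorphic if $n=2$. They depend continuously on $y$ in the $C^0$ topology, hence also in the $C^\infty$ topology. Since $\xi_x$ is constant along $W^{cs}$, Journé's lemma shows that it is a $C^\infty$ submersion.

The transitions between the maps $\xi_x$ are locally Möbius. This is Liouville's theorem if $n\ge3$, and Lemma 6 if $n=2$. Lift everything to the universal cover $\widetilde M$, with deck group $\Gamma$. Continuing one $\xi_x$ along paths gives a $C^\infty$ submersion and a homomorphism
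$$\xi:\widetilde M\to S^n,\qquad \rho:\Gamma\to\mathrm{Mob}(n),\qquad \xi\circ\gamma=\rho(\gamma)\circ\xi .$$
The components of the fibres of $\xi$ are the leaves of $W^{cs}$.

By Proposition 3(2), the map $\xi\circ e_x$ is locally Möbius. So it is the restriction of a single Möbius map $E^u_x\cup\{\infty\}\to S^n$, which depends continuously on $x$. Let $a(x)$ be the image of $\infty$. Reversing time gives, in the same way, $\eta:\widetilde M\to S^m$, $\rho':\Gamma\to\mathrm{Mob}(m)$ and $b(x)\in S^m$. Thus
$$\xi:W^u(x)\to S^n\setminus\{a(x)\},\qquad \eta:W^s(x)\to S^m\setminus\{b(x)\}$$
are diffeomorphisms. Denote their inverses by $p\mapsto u(x,p)$ and $q\mapsto s(x,q)$. The maps $a,b,u,s$ are continuous in all their variables.

As $\xi$ is constant on orbits, $a(x)$ is the only point missing from $\xi(W^{cu}(x))$. Hence $a$ is $\rho$-equivariant and constant on the leaves of $W^{cu}$. Likewise $b$ is $\rho'$-equivariant and constant on the leaves of $W^{cs}$. Injectivity on the strong leaves also gives:

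> $(*)$ Two points of a $W^{cu}$-leaf with the same $\xi$ lie on one orbit. So do two points of a $W^{cs}$-leaf with the same $\eta$.

### The time coordinate

Lift a smooth Riemannian metric from $M$, and give $S^n$ its round metric. Let $\|d\xi_x\|$ be the Hilbert–Schmidt norm. Since $d\xi$ vanishes on $\mathbb RX\oplus E^s$ and $d\xi_{\phi_Tx}=d\xi_x\circ D\phi_{-T}$, there is $T>0$ such that $\|d\xi_{\phi_Tx}\|\le\frac12\|d\xi_x\|$ for all $x$. Define
$$\tau(x)=-\frac1T\int_0^T\log\|d\xi_{\phi_tx}\|\,dt .$$
This is a $C^\infty$ function. With $\varepsilon=(\log 2)/T$, it satisfies
$$X\tau\ge\varepsilon,\qquad \tau(\gamma x)=\tau(x)-\log|D\rho(\gamma)(\xi(x))|,\tag{1}$$
where $|Dg(p)|$ denotes the conformal factor of $g$ at $p$.

It follows that $(\xi,\eta,\tau)$ is a $C^\infty$ local diffeomorphism that sends $X$ to a positive multiple of $\partial_t$. Also $\tau$ maps each orbit bijectively onto $\mathbb R$. Let $\tau'$ be the corresponding function for the reversed flow, built from $\eta$. It strictly decreases along the orbits of $X$.

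## 3. The dichotomy

For $x\in\widetilde M$, record how the missing points move:
$$\alpha_x(q)=a(s(x,q))\quad(q\ne b(x)),\qquad \beta_x(p)=b(u(x,p))\quad(p\ne a(x)).$$

**Lemma 4.** *If $p\ne a(x)$ and $q\ne b(x)$, then $p=\alpha_x(q)$ if and only if $q=\beta_x(p)$.*

*Proof.* Work in $(S^n\setminus\{a(x)\})\times(S^m\setminus\{b(x)\})\cong\mathbb R^n\times\mathbb R^m$. There are two ways to go from $x$ to a point where $(\xi,\eta)=(p,q)$:
$$z=s(u(x,p),q)\quad\text{if }q\ne\beta_x(p),\qquad z'=u(s(x,q),p)\quad\text{if }p\ne\alpha_x(q).$$
Both are defined on the complement $\Omega$ of two graphs. These graphs are closed and locally flat; for instance, $(p,q)\mapsto(p,q-\beta_x(p))$ locally straightens the first. Their codimensions are $m\geq2$ and $n\ge2$. Removing them one after the other shows that $\Omega$ is open, dense and connected.

We claim that $z$ and $z'$ lie on one orbit for all $(p,q)\in\Omega$. By $(*)$, this property is equivalent to their lying on one $W^{cs}$-leaf. It is also equivalent to their lying on one $W^{cu}$-leaf. When only $q$ varies, each point stays in its $W^{cs}$-leaf. When only $p$ varies, each stays in its $W^{cu}$-leaf. So the property is locally constant on $\Omega$. It holds at $(\xi(x),\eta(x))$, where $z=z'=x$. This proves the claim.

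Consequently $a(z)=a(z')=\alpha_x(q)$ on $\Omega$. By density and continuity, $a(z)=\alpha_x(q)$ wherever $z$ is defined. But $a(z)\ne\xi(z)=p$. Thus $q\ne\beta_x(p)$ implies $p\ne\alpha_x(q)$. The converse is symmetric. ∎

**Lemma 5.** *One of the following holds.*

**(A)** *The maps $a$ and $b$ are constant.*

**(B)** *We have $n=m$, and for every $x$ the maps $\alpha_x$ and $\beta_x$ are local homeomorphisms near $\eta(x)$ and $\xi(x)$ respectively.*

*Proof.* By Lemma 4, $\alpha_x$ and $\beta_x$ are mutually inverse homeomorphisms between the open sets
$$Q_x=\{q:\alpha_x(q)\ne a(x)\}\subset S^m\quad\text{and}\quad P_x=\{p:\beta_x(p)\ne b(x)\}\subset S^n .$$
Now $Q_x$ is empty exactly when $a$ is constant on $W^{cs}(x)$, and $P_x$ is empty exactly when $b$ is constant on $W^{cu}(x)$. So the set of $x$ for which they are empty is saturated by both weak foliations. By local product structure, it is either $\widetilde M$ or empty.

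In the first case $a$ and $b$ are constant along both weak foliations, which gives (A).

In the second case $n=m$ by invariance of dimension. Given $x$, choose $y\in W^s(x)$ with $a(y)\ne a(x)$. Then $\alpha_y=\alpha_x$ and $\eta(x)\in Q_y$, so $\alpha_x$ is a local homeomorphism near $\eta(x)$. The same argument applies to $\beta_x$. ∎

## 4. Case (A): suspensions

Compose $\xi$ and $\eta$ with Möbius maps so that $a=\infty$ and $b=\infty$. Then $\rho(\gamma)$ and $\rho'(\gamma)$ are similarities. Write their ratios as $e^{\chi(\gamma)}$ and $e^{\chi'(\gamma)}$. In this section define $\tau$ and $\tau'$ using the Euclidean metrics in place of the round ones. Then (1) gives
$$\tau\circ\gamma=\tau-\chi(\gamma),\qquad\tau'\circ\gamma=\tau'-\chi'(\gamma).\tag{2}$$

**The map $(\xi,\eta,\tau):\widetilde M\to\mathbb R^n\times\mathbb R^m\times\mathbb R$ is a diffeomorphism.** The fibre $\xi^{-1}(p)$ is the image of $\widetilde M$ under $u(\cdot,p)$. So it is connected and is a single $W^{cs}$-leaf. On this leaf $\eta$ takes each value in $\mathbb R^m$ on exactly one orbit. On that orbit $\tau$ takes each real value once. Our local diffeomorphism is therefore bijective.

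**The group $\chi(\Gamma)$ is infinite cyclic.** Suppose $\chi(\gamma)$ and $\chi'(\gamma)$ are both nonzero. Then $\gamma$ fixes a point of $\mathbb R^n\times\mathbb R^m$, so $\gamma x=\phi_tx$ for some $x$ and some $t\ne0$. By (1) and (2),
$$\chi(\gamma)\chi'(\gamma)<0,\qquad|\chi(\gamma)|\ge\varepsilon t_0,\tag{3}$$
where $t_0>0$ is a lower bound for the periods of closed orbits in $M$.

The subgroup $(\chi,\chi')(\Gamma)\subset\mathbb R^2$ thus misses the open positive quadrant. It contains no lattice, so it lies in a line. This line is not an axis: otherwise $\tau$ or $\tau'$ would descend to the compact manifold $M$ and have a critical point. Hence $\chi$ and $\chi'$ have the same kernel $\Gamma_0$, and (3) gives $\chi(\Gamma)=\ell\mathbb Z$ for some $\ell>0$.

**The finite cover.** The group $\Gamma_0$ acts properly discontinuously by isometries on $\{\tau=0\}=\mathbb R^{n+m}$. The quotient is a fibre of the induced map $\tau:M\to\mathbb R/\ell\mathbb Z$, so it is compact. By Bieberbach's theorem, the translations in $\Gamma_0$ form a lattice $\Lambda$ of finite index.

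Choose $\gamma$ with $\chi(\gamma)=\ell$, and put the origin of $\mathbb R^{n+m}$ at its fixed point. Then
$$\gamma(v,t)=(Lv,t-\ell),\qquad L=L_u\oplus L_s,$$
where $L_u$ is an expanding linear similarity and $L_s$ is a contracting one. Since $\gamma$ normalizes $\Gamma_0$, we have $L\Lambda=\Lambda$. The subgroup $\Lambda\rtimes\langle\gamma\rangle$ has finite index in $\Gamma$. The corresponding cover is the mapping torus of $L$ on $\mathbb R^{n+m}/\Lambda$, and $X$ is a positive multiple of the suspension field $\partial_t$. This proves Theorem 1(a) in case (A).

## 5. Case (B): geodesic flows

Use the Hopf coordinates
$$T^1\mathbb H^{n+1}=\{(p,q,t)\in S^n\times S^n\times\mathbb R:p\ne q\}.$$
For a unit vector based at $o$ in the ball model, $p$ and $q$ are its forward and backward endpoints, and $t=\log\frac{1-|o|^2}{|o-p|^2}$. The geodesic flow is generated by $\partial_t$. An isometry $g$ acts by
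$$g(p,q,t)=(gp,\ gq,\ t-\log|Dg(p)|).$$
Comparing with (1), we see that
$$F=(\xi,a,\tau):\widetilde M\to T^1\mathbb H^{n+1}$$
is $\rho$-equivariant. We show that $F$ is the required orbit equivalence.

**$F$ is a homeomorphism.** Near any $x$ we have $a=\alpha_x\circ\eta$, because both sides are constant along $W^{cu}$ and agree on $W^s_{\rm loc}(x)$. By (B), $F$ is a local homeomorphism.

Pull back by $F$ the smooth structure and the Sasaki metric of $T^1\mathbb H^{n+1}$. Then $\Gamma$ acts on $\widetilde M$ by isometries with compact quotient, so the pulled-back metric is complete. A local isometry from a complete manifold to a connected one is a covering. The target is homotopy equivalent to $S^n$, hence simply connected. So $F$ is a homeomorphism. In particular, $\rho$ is injective and $\rho(\Gamma)$ is a cocompact lattice.

**$F$ is a diffeomorphism.** The same argument applies to $(\eta,b,\tau')$ and $\rho'$. In particular $\eta$ is onto and has connected fibres, which are therefore single $W^{cu}$-leaves. Hence $a=f\circ\eta$ for a map $f:S^n\to S^n$. Locally $f$ equals some $\alpha_x$, so it is a covering of $S^n$ and thus a homeomorphism. It satisfies $f\circ\rho'(\gamma)=\rho(\gamma)\circ f$.

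By Mostow's theorem, $\rho=g\rho'g^{-1}$ for some $g\in\mathrm{Mob}(n)$. Then $g^{-1}f$ commutes with $\rho'(\Gamma)$, so it fixes the attracting fixed point of every loxodromic element of that lattice. These points are dense in $S^n$, so $f=g$.

Therefore $F=(\xi,g\circ\eta,\tau)$ is a $C^\infty$ diffeomorphism, and it sends $X$ to a positive multiple of $\partial_t$. By Selberg's lemma, $\rho(\Gamma)$ has a torsion-free, orientation-preserving subgroup of finite index. Passing to it completes the proof of Theorem 1(a). ∎

**Proof of Corollary 2.** Orient the foliation by the $C^1$ conjugacy and parametrize it by a smooth flow $\phi_t$. This flow is transitive. The conjugacy identifies the linearized actions of the two flows on their normal bundles, up to a time change with speed bounded above and below. So the action of $\phi_t$ on $TM/\mathbb RX$ is hyperbolic and quasiconformal. As usual, summing a geometric series lifts its stable and unstable bundles to invariant subbundles of $TM$. Thus $\phi_t$ is a quasiconformal Anosov flow with $n=m=\dim V-1$.

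Case (A) is impossible because $\widetilde M\simeq S^n$ is not contractible. So $F$ identifies $M$ with $\rho(\Gamma)\backslash T^1\mathbb H^{n+1}$. Since $\Gamma\cong\pi_1(T^1V)\cong\pi_1(V)$, Mostow's theorem identifies this quotient and its flow with $T^1V$ and its geodesic flow. ∎

## 6. Proof of Theorem 1(b)

By (a), we may assume that $X$ is a smooth positive multiple of the generator $X_0$ of a model flow $\psi_t$. Let $\lambda$ be the $C^1$ one-form with kernel $E^u\oplus E^s$ and $\lambda(X)=1$. Then $X=X_0/\lambda(X_0)$, so $\lambda(X_0)$ is smooth and positive.

The form $\lambda$ is $\phi_t$-invariant. Hence the continuous form $\omega=d\lambda$ is $\phi_t$-invariant, and $i_X\omega=0$ by Cartan's formula. It follows that $\omega$ is invariant under every smooth time change, in particular under $\psi_t$. By contraction, $\omega$ vanishes on each of the strong bundles $E^u_0$ and $E^s_0$ of $\psi_t$. So it is determined by its restriction $B$ to $E^u_0\times E^s_0$.

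### Suspensions

On the torus $\{t=0\}$, regard $B$ as a continuous matrix-valued function. Invariance says that $B_v=B_{Lv}(L_u\cdot,L_s\cdot)$. In the Hilbert–Schmidt norm, its Fourier coefficients therefore satisfy
$$\|\widehat B((L^{\mathsf T})^jk)\|=\mu^j\|\widehat B(k)\|\qquad(j\in\mathbb Z),$$
where $\mu$ is the product of the ratios of $L_u$ and $L_s$. For $k\ne0$, the left side tends to zero both as $j\to+\infty$ and as $j\to-\infty$, by the Riemann–Lebesgue lemma. So $\widehat B(k)=0$. The restriction of $\omega$ to the torus is thus constant. It is also exact, so it is zero. By invariance, $\omega=0$.

Since $L-I$ is invertible, $H^1(M;\mathbb R)$ is spanned by $dt$. Thus $\lambda=\kappa\,dt+dw$ for a constant $\kappa$ and a $C^2$ function $w$. As $X_0w=\lambda(X_0)-\kappa$ is smooth, so is $w$, by Livšic regularity. Evaluating at a maximum of $w$ gives $\kappa>0$. The map $(v,t)\mapsto(v,t+w(v,t)/\kappa)$ descends to a diffeomorphism of $M$ that sends $X$ to $X_0/\kappa$, as required.

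### Geodesic flows

Here $M=T^1V$ with $V$ oriented. In the horizontal–vertical splitting at $v\in T^1V$, the spaces $E^u_0$ and $E^s_0$ consist of the vectors $w^+=(w,w)$ and $w^-=(w,-w)$ with $w\perp v$. The flow transports $w$ in parallel and multiplies $w^\pm$ by $e^{\pm t}$.

So the matrix of $(w_1,w_2)\mapsto B(w_1^+,w_2^-)$ is a continuous function on the oriented orthonormal frame bundle of $V$, invariant under the frame flow. This bundle is $\Gamma\backslash G$ with $G=SO_0(n+1,1)$, and the frame flow is right multiplication by a one-parameter group $d_t$. If $h$ lies in either horospherical subgroup, then $d_{-t}hd_t\to1$ in one direction of time. Uniform continuity gives Mautner's identity
$$B(gh)-B(g)=B(gd_t\cdot d_{-t}hd_t)-B(gd_t)\longrightarrow0 .$$
The two horospherical subgroups generate $G$, so the matrix is constant. In particular it commutes with $SO(n)$.

If $n\ge3$, the matrix is therefore scalar. If $n=2$, it is a scalar plus an antisymmetric matrix. The fibres of $T^1V\to V$ have tangent vectors $(w^+-w^-)/2$, so a nonzero antisymmetric part would make $d\lambda$ an area form on these two-spheres. This contradicts Stokes' theorem, so the matrix is scalar in all cases.

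The same conclusion holds for the Liouville form $\lambda_0$, with a nonzero scalar. Hence $\lambda=\kappa\lambda_0+\vartheta$ for a constant $\kappa$ and a closed $C^1$ form $\vartheta$. Write $\vartheta$ as a smooth closed form plus the differential of a function. Since $\vartheta(X_0)$ is smooth, Livšic regularity shows that this function is smooth, and so is $\vartheta$. By Stokes' theorem,
$$\int_M\lambda(X_0)\,\lambda_0\wedge(d\lambda_0)^n=\int_M\lambda\wedge(d\lambda_0)^n=\kappa\int_M\lambda_0\wedge(d\lambda_0)^n ,$$
so $\kappa>0$. Finally, $\kappa X=X_0/(1+\kappa^{-1}\vartheta(X_0))$ is a canonical time change. ∎

## 7. Dimension two

Here we supply the replacement for Liouville's theorem used in §2. The use of the Schwarzian derivative is due to Ghys [G]; see also [Z, A]. A volume estimate takes the place of the Markov partitions in [G, Z].

**Lemma 6.** *If $n=2$ and $m\ge2$, the transitions between the maps $\xi_x$ are locally Möbius.*

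*Proof.* Call a submersion $\zeta$ from an open subset of $M$ to $\mathbb C$ a *coordinate* if it locally differs from the maps $\xi_x$ by conformal maps. For two coordinates, locally either $\zeta'$ or $\overline{\zeta'}$ equals $h\circ\zeta$ with $h$ holomorphic. Put
$$\{\zeta',\zeta\}=\operatorname{Re}\big(\mathcal Sh(\zeta)\,d\zeta^2\big),\qquad \mathcal Sh=\frac{h'''}{h'}-\frac32\Big(\frac{h''}{h'}\Big)^2 .$$
This is a quadratic form on the normal bundle of $W^{cs}$. It is unchanged by conjugating either coordinate, and it vanishes identically exactly when the transition is locally Möbius. The chain rule gives $\{\zeta'',\zeta\}=\{\zeta'',\zeta'\}+\{\zeta',\zeta\}$.

Let $\nabla$ denote differentiation of such forms along the smooth foliation $W^{cs}$, computed coefficientwise in foliation charts. Then $\nabla\{\zeta',\zeta\}=0$.

Define $\Sigma_\zeta(y)=\{\xi_y,\zeta\}(y)$. By Proposition 3, this is continuous in $y$ and satisfies
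$$\Sigma_\zeta-\Sigma_{\zeta'}=\{\zeta',\zeta\},\qquad\phi_t^*\Sigma_\zeta=\Sigma_{\zeta\circ\phi_t}.\tag{4}$$
Choose finitely many coordinates $\zeta_i$ whose domains cover $M$, with a subordinate smooth partition of unity $\nu_i$. Put $R=\sum\nu_i\Sigma_{\zeta_i}$. By (4), $\Sigma_\zeta-R$ is smooth, and $\Theta=\nabla(\Sigma_\zeta-R)$ does not depend on $\zeta$. So $R$ and $\Theta$ are bounded tensors on $M$. Again by (4), $\Sigma_\zeta-\phi_{-t}^*R$ is smooth and
$$\nabla(\Sigma_\zeta-\phi_{-t}^*R)=\phi_{-t}^*\Theta .$$

Let $\mu_u$ and $\mu_s$ be the ratios of the similarities $D\phi_{-t}|E^u$ and $D\phi_{-t}|E^s$. As $t\to+\infty$, we have $\mu_u\to0$ and $\mu_s\to\infty$ uniformly. The Jacobian of $\phi_{-t}$ is comparable to $\mu_u^2\mu_s^m$. Hence
$$|\phi_{-t}^*R|\le C\mu_u^2,\qquad|\phi_{-t}^*\Theta|\le C\mu_u^2\mu_s\le C'\mu_s^{1-m}\operatorname{Jac}\phi_{-t}.$$
The first quantity tends to zero uniformly. The second tends to zero in $L^1$, because $m\ge2$ and $\int_M\operatorname{Jac}\phi_{-t}=\operatorname{vol}M$.

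Thus $\nabla\Sigma_\zeta=0$ in the sense of distributions. Being continuous, the coefficients of $\Sigma_\zeta$ are constant along the plaques of $W^{cs}$. By Proposition 3(2), $\Sigma_{\xi_x}$ vanishes on $W^u_{\rm loc}(x)$, so it vanishes identically. Now (4) gives $\{\xi_{x'},\xi_x\}=0$. ∎

## Appendix. Proof of Proposition 3

The results of this appendix are Sadovskaya's [S], who works with mixing flows. Step 1 is the standard construction of linear holonomies (see [KS13]). Step 2 combines the circumcentre construction of Sullivan and Tukia [T] with a Baire category form of Hopf's argument. Step 3 is non-stationary linearization.

Write $x_t=\phi_tx$. The letters $C$ and $c$ denote positive constants.

**Step 1: linear holonomies.** Embed $M$ in a Euclidean space. For nearby $x,y$, let $I_{xy}:E^u_x\to E^u_y$ be the orthogonal projection. Let $\theta$ be a Hölder exponent of $E^u$. For $y\in W^s_{\rm loc}(x)$ and $t\geq0$, put $H^t=(A^t_y)^{-1}I_{x_ty_t}A^t_x$.

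For $0\le r\le1$, the map $(H^t)^{-1}H^{t+r}$ is the conjugate by $A^t_x$ of a map of the form $\mathrm{id}+O(d(x_t,y_t)^\theta)$. By quasiconformality, this conjugation multiplies the error by a bounded factor. The errors decay exponentially, so $H^t$ converges uniformly to an isomorphism $H_{xy}$ with
$$H_{xy}=I_{xy}+O(d(x,y)^\theta),\qquad H_{x_ty_t}A^t_x=A^t_yH_{xy}\quad(t\geq0).\tag{5}$$
Letting $t\to-\infty$ instead gives the analogous maps for $y\in W^u_{\rm loc}(x)$.

**Step 2: an invariant conformal structure.** The conformal structures on $E^u_x$ form a copy of the nonpositively curved symmetric space $SL_n(\mathbb R)/SO(n)$. Linear isomorphisms act on these spaces isometrically. Every nonempty bounded subset has a unique circumcentre, which depends continuously on the subset in the Hausdorff distance.

For $T\le\infty$, let $\sigma_T(x)$ be the circumcentre of the pullbacks of the Riemannian conformal structure by the maps $A^t_x$, $|t|\le T$. These sets are uniformly bounded, by quasiconformality. The section $\sigma=\sigma_\infty$ is bounded and invariant. It is the pointwise limit of the continuous sections $\sigma_T$, so by Baire's theorem it has a point of continuity $z$.

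By transitivity, the invariant set $Z$ of points with dense forward and backward orbits is dense. Let $x\in Z$ and $y\in W^s_{\rm loc}(x)$. By (5), the distance between $\sigma(x_t)$ and $H_{x_ty_t}^*\sigma(y_t)$ does not depend on $t\ge0$. It tends to zero along a sequence $t\to+\infty$ for which $x_t\to z$. So $H_{xy}^*\sigma(y)=\sigma(x)$. The same holds for $y\in W^u_{\rm loc}(x)$.

Two nearby points $x,x'\in Z$ are joined by a short stable segment starting at $x$, a short orbit segment, and a short unstable segment ending at $x'$. So $\sigma(x)$ is carried to $\sigma(x')$ by a linear map uniformly close to $I_{xx'}$. Thus $\sigma|Z$ is uniformly continuous, and it extends to a continuous invariant conformal structure on $E^u$.

For this continuous structure, the argument above works at every $x$, using any accumulation point of its orbit. So all the maps $H_{xy}$ are conformal. Normalizing by the Riemannian volume of $E^u$ gives the required norms.

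**Step 3: the charts.** Let $\exp_x$ be the exponential map of the leaf $W^u(x)$. For integers $k\geq0$, the similarity $L_k=A_x^{-k}$ has ratio $\mu_k\le Ce^{-ck}$. On $W^u_{\rm loc}(x)$ put $h_k=L_k^{-1}\circ\exp_{x_{-k}}^{-1}\circ\,\phi_{-k}$. Then $h_{k+1}=g_k\circ h_k$, where
$$g_k=L_{k+1}^{-1}\circ\big(\exp_{x_{-k-1}}^{-1}\circ\,\phi_{-1}\circ\exp_{x_{-k}}\big)\circ L_k .$$
We have $g_k(0)=0$ and $Dg_k(0)=\mathrm{id}$. On a fixed ball, $\|D^jg_k\|\le C_j\mu_k^{j-1}$ for $j\ge2$. Hence $\|g_k-\mathrm{id}\|_{C^j}=O(e^{-ck})$ for every $j$. Also $|g_k(v)|\le(1+Ce^{-ck})|v|$, so all the compositions are defined on a smaller fixed ball. The chain rule and induction on $j$ give
$$\|h_{k+1}-h_k\|_{C^j}\le C_je^{-ck}(1+\|h_k\|_{C^j}).$$
So $h_k$ converges in $C^\infty$, uniformly in $x$.

The limit has derivative $\mathrm{id}$ at $x$. Its local inverse $e_x$ is defined on a ball of uniform size and satisfies $e_x=\phi_k\circ e_{x_{-k}}\circ A_x^{-k}$ near $0$. By expansion, this formula extends $e_x$ to a diffeomorphism $E^u_x\to W^u(x)$ that depends continuously on $x$.

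Fix $r\in\mathbb R$ and $y\in W^u(x_r)$, and put $G=e_y^{-1}\circ\phi_r\circ e_x$. Then $G=(A_y^{-k})^{-1}\circ G_k\circ A_x^{-k}$, where $G_k$ is the same map for $x_{-k}$ and $y_{-k}$. The points $y_{-k}$ and $x_{r-k}$ approach each other along their unstable leaf. So the maps $G_k$ are uniformly $C^2$ near $0$, and $DG_k(0)^{-1}$ is bounded. For each fixed $v$, it follows that
$$\|DG(0)^{-1}D^2G(v)\|=O(\mu_k)\to0 .$$
Hence $G$ is affine. Taking $y=x_r$ gives assertion 1. When $r=0$, the distortion of $DG$ equals that of $DG_k(0)$, which tends to $1$. This gives assertion 2. In particular, each $e_x$ is conformal.

**Step 4: holonomies are conformal.** Let $y\in W^s_{\rm loc}(x)$. Let $\Pi_t$ be the holonomy from $W^u_{\rm loc}(x_t)$ to $W^u(y_t)$, read in the charts $e_{x_t}$ and $e_{y_t}$ on a ball of small fixed radius $\delta$. Local holonomy depends continuously on its two base points and is the identity when they coincide. Together with (5), this gives
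$$\sup_{|w|\le\delta}|\Pi_t(w)-H_{x_ty_t}w|\to0\qquad(t\to+\infty).$$
For small $v\ne0$, let $t$ be the first positive time at which $|A^t_xv|=\delta$. Then $t\to\infty$ as $v\to0$. By assertion 1 and (5),
$$A^t_y\big(\Pi_0(v)-H_{xy}v\big)=(\Pi_t-H_{x_ty_t})(A^t_xv)\to0,\qquad|A^t_yH_{xy}v|\to\delta .$$
Since $A_y^t$ is a similarity, $\Pi_0(v)-H_{xy}v=o(|v|)$. So the holonomy is differentiable at $x$, with derivative $H_{xy}$.

Near any point $x$ of its domain, a local $W^{cs}$-holonomy is a holonomy of this kind followed by some $\phi_r$. Its derivative there is $A^r_yH_{xy}$, which is conformal and continuous in $x$. This proves assertion 3. ∎
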